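# Self-replication threshold of dark branches in exciton-polariton condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic stationary states of a nonresonantly pumped exciton-polariton condensate in the dynamically unstable regime. We prove that, as its period grows, a chain of dark branches either reaches a self-replication point or separates into bright solitons. An explicit inequality, applicable at any pump power, excludes the second outcome. Close to the instability threshold replication always occurs, each density minimum splits into exactly two, and the replication length lies between 1.118 and 1.155 times a wavelength known in closed form. With energy relaxation, these states are spectrally stable throughout the transition.

## I. Introduction

Microcavity exciton-polaritons form condensates in which losses are balanced by scattering from an incoherent reservoir [1]. The reservoir also repels the condensate, so a local dip in the density can deepen itself. The resulting instability is contained in the standard mean-field model [2] and has been seen in organic and GaAs samples [3–5].

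Bobrovska *et al.* [6] discovered in simulations that near the instability threshold the depleted regions split repeatedly and draw tree-like patterns in space and time. Following the approach to reaction-diffusion systems of Ref. [7], they related this to a self-replication point: the period at which the density minimum of a stationary chain of branches divides in two. They located it numerically for one parameter set, and left the extent of the branching region open. Later work has mapped the noisy phase diagram [8] and described self-trapping under focused pumping [9]. To our knowledge, there is still no proof that the self-replication point exists and no formula for it.

Related states are known in simpler equations. For the complex Ginzburg-Landau equation (CGLE), Brusch *et al.* [10] continued periodic modulated waves numerically, and found both a splitting instability and families that tend to arrays of pulses. Long-wave reductions to the Kuramoto-Sivashinsky (KS) equation are established for the CGLE [11,12] and for polariton models [13]. Steady KS solutions were studied by Michelson [14] and, with computer-assisted proofs, by Arioli and Koch [15].

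In this work we prove that the self-replication point exists in the full model with a reservoir. We give an explicit region of parameters in which it must occur, and determine its position near threshold to within 2%. We also derive a density profile by which it can be recognized in experiment. All arguments are analytical.

## II. Model

We use the one-dimensional open-dissipative Gross-Pitaevskii equation [2,6],

$$
\begin{aligned}
i\hbar\psi_t&=-\frac{\hbar^2(1-iA)}{2m^*}\psi_{xx}+\Big[g_C|\psi|^2+g_Rn_R+\frac{i\hbar}{2}(Rn_R-\gamma_C)\Big]\psi,\\
\partial_t n_R&=P-(\gamma_R+R|\psi|^2)n_R .
\end{aligned}\tag{1}
$$

Here $n_R$ is the reservoir density, $g_C,g_R>0$ are interaction constants, $\gamma_{C},\gamma_R$ are loss rates, $R$ is the scattering rate, and $A\ge0$ describes energy relaxation. The pump is uniform, with $p=PR/(\gamma_C\gamma_R)>1$, and we put $\varepsilon=p-1$.

We measure length in units of $[\hbar/(m^*\gamma_C\varepsilon)]^{1/2}$ and time in units of $2/(\gamma_C\varepsilon)$. Let $u$ be the ratio of $\psi$ to the uniform condensate solution, and let $n_R=(\gamma_C/R)(1+\varepsilon n)$. Then

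$$
u_t=(A+i)u_{xx}+[(1-ih)n+ig(1-|u|^2)]u,\qquad
\tau n_t=1-|u|^2-(1+\varepsilon|u|^2)n,\tag{2}
$$

with $h=2g_R/\hbar R$, $g=2g_C\gamma_R/(\hbar R\gamma_C)$ and $\tau=\varepsilon\gamma_C/2\gamma_R$.

Perturbations of $u=1$, $n=0$ proportional to $e^{\lambda t+ikx}$ obey

$$
D(\lambda,k)\equiv(\lambda+Ak^2+\chi)(\lambda+Ak^2)+k^2(k^2+2g-h\chi)=0,\qquad \chi=\frac{2}{p+\tau\lambda}.\tag{3}
$$

Put $K=(1+A^2)k^4+2gk^2$. The cubic $(p+\tau\lambda)D$ has coefficients $a_3=\tau$, $a_2=p+2\tau Ak^2$, $a_1=2+2pAk^2+\tau K$ and $a_0=pK+2(A-h)k^2$. Since $a_2a_1>a_3a_0$, the Routh-Hurwitz test depends only on the sign of $a_0$. The unstable modes are therefore exactly those with $0<k^2<k_c^2$, where

$$
k_c^2=\frac{2\Delta}{p(1+A^2)},\qquad \Delta=h-A-gp .\tag{4}
$$

For $A=0$ this is the criterion of Ref. [16]. We assume $\Delta>0$ and write $L_c=2\pi/k_c$.

A solution $u(x)e^{-i\nu t}$ with density $\rho=|u|^2$ has $n=(1-\rho)/(1+\varepsilon\rho)$ and satisfies

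$$
u''+(F+iG)u=0,\qquad F(\rho)=\frac{\nu-(h-A)n+g(1-\rho)}{1+A^2},\qquad G(\rho)=AF-n .\tag{5}
$$

The slopes of $F$ and $G$ at $\rho=0$ are

$$
F_1=\frac{(h-A)p-g}{1+A^2},\qquad G_1=p+AF_1 .
$$

By a *stationary state* we mean a nonuniform solution of Eq. (5) with $u'(0)=u'(\ell)=0$, extended by reflection to period $L=2\ell$. It is a *single-branch state* if $\rho$ is monotone on $[0,\ell]$. We then place the minimum at $x=0$. A *self-replication point* is a single-branch state that is a limit of stationary states with more than one minimum per period.

Single-branch states bifurcate from the uniform condensate at $L=L_c$ (Appendix A). The connected set of them that issues from this point is the *primary family*.

## III. Results

We first determine where a new extremum of the density can appear. Write $u'/u=s+iq$ and let $j=\rho q$ be the current. Equation (5) gives

$$
j'=-G\rho,\qquad (\rho s^2)'=(q^2-F)\rho',\qquad \rho'''+(4F+2\rho F_\rho)\rho'=-4Gj .\tag{6}
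$$

The last identity follows from $\rho''=2|u'|^2-2F\rho$ and $(|u'|^2)'=-F\rho'-2Gj$.

**Lemma 1.** *Every single-branch state has the following properties.*

*(i) $\nu>0$ and $F(0)\le0$.*

*(ii) On $[0,\ell]$, $G$ changes sign once, from negative to positive, at a point $x_1$ with density $\rho_1\in[1/G_1,1]$. Moreover, $F\ge0$ on $[x_1,\ell]$ and $j>0$ on $(0,\ell)$.*

*(iii) A point of $[0,\ell]$ with $\rho'=\rho''=0$ must lie in $[0,x_1)$.*

*Proof.* Since $h>A$ and $F_\rho(1)=k_c^2/2>0$, both $F$ and $G$ are concave in $\rho$ and increasing on $[0,1]$.

Let $\langle\cdot\rangle$ be the spatial average with weight $\rho$. Multiplying Eq. (5) by $\bar u$ and integrating gives $\langle F\rangle>0$ and $\langle G\rangle=0$. Hence $\langle n\rangle=A\langle F\rangle\ge0$, and so $\rho_{\min}<1$. The function $F$ is also concave in $n$, so $F\le F(1)-pF_\rho(1)n$. Averaging gives $F(1)>0$, that is, $\nu>0$.

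At both ends $\rho''=-2\rho F$, so $F(\rho_{\min})\le0\le F(\rho_{\max})$. The first inequality gives $F(0)\le0$ and $G(0)\le-1$. The second, with concavity, gives $F\ge0$ and $G\ge-n>0$ for $1<\rho\le\rho_{\max}$.

As $G(1)=AF(1)\ge0$, there is a single zero $\rho_1\le1$, and the state crosses it because $\langle G\rangle=0$. Concavity gives $\rho_1\ge1/G_1$. If $A>0$, then $F(\rho_1)=n(\rho_1)/A\ge0$. If $A=0$, then $\rho_1=1$ and $F(\rho_1)>0$. Since $j$ vanishes at both ends, $j'=-G\rho$ shows that it is positive between them.

The last of Eqs. (6) is a homogeneous linear equation for $v=\rho-\rho_1$. Thus $G\ne0$ wherever $\rho'=\rho''=0$, for otherwise $v\equiv0$. At an interior point of this kind, monotonicity requires $\rho'''=-4Gj\ge0$, so $G<0$. At an endpoint, $\rho'''=0$ and

$$
\rho''''=4G^2\rho>0,\tag{7}
$$

which is impossible at the maximum. ∎

A self-replication point must have a degenerate critical point of the density. By (iii), the new extrema can appear only in the dark branch, where $\rho<1$ and gain exceeds loss. The bright island never splits.

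**Theorem 1.** *Let $\Delta>0$. If the periods in the primary family are bounded, it contains a self-replication point. Every sequence of single-branch states with $L\to\infty$, centered at their maxima, has a subsequence that converges locally to a bright soliton, meaning a nonzero solution of Eq. (5) that vanishes at infinity. This soliton has $F(0)\le0$.*

The proof is in Appendix A. The condition $F(0)\le0$ says that the phase of the soliton tail varies no faster than the logarithm of its amplitude. The two outcomes resemble the two unstable regimes seen in Ref. [6], with splitting branches in one and isolated peaks in the other. The second outcome can be excluded explicitly.

**Theorem 2.** *Let $\Delta>0$ and*

$$
F_1\Big(1+\frac{AF_1}{p}\Big)\le\frac1{22}.\tag{8}
$$

*Then the periods of all single-branch states are bounded, and the primary family contains a self-replication point.*

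*Proof.* Otherwise Theorem 1 provides a soliton, which inherits the bounds in Lemma 1 and its proof. Let $M$ be its peak density, and use $\rho$ as the coordinate on its rising side. Since $F(0)\le0$, we have $F\le F_1\rho/(1+\varepsilon\rho)$. This bound is concave, so its integral over $[0,M]$ is at most

$$
I=\frac{F_1M^2}{2+\varepsilon M}.
$$

The quantities $\rho s^2$ and $j$ vanish at $\rho=0$ and at $\rho=M$. Equations (6) therefore give

$$
\int_0^M\frac{j^2}{\rho^2}\,d\rho\le I,\qquad \rho s^2\le I,\qquad \Big|\frac{dj}{d\rho}\Big|=\frac{|G|}{2s}\ge\frac{|G|\sqrt\rho}{2\sqrt I}.\tag{9}
$$

For $\rho\le1/G_1$ we have $-G\ge1-G_1\rho$, so $2\sqrt I\,j\ge\rho^{3/2}(\frac23-\frac25G_1\rho)$. The first inequality in (9) then yields $IG_1\ge\sqrt{19}/30$. If $M\le5/2$, then $I\le25F_1/8p$, and hence $F_1G_1/p>0.046>1/22$. This contradicts (8).

If $M>5/2$, we use $G\ge(\rho-1)/(1+\varepsilon M)$ on $[1,M]$. Integrating down from the peak gives

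$$
j\ge\frac{\sqrt\rho\,[(M-1)^2-(\rho-1)^2]}{4\sqrt I\,(1+\varepsilon M)} .
$$

Now (9) yields $I^2(1+\varepsilon M)^2\ge(M-1)^5/30M$. The left side is at most $F_1^2M^4$, so $F_1^2\ge(3/5)^5/30$. Thus $F_1>0.05$, which again contradicts (8). ∎

The constant in (8) is not optimal, but some restriction is needed to exclude solitons. At $\varepsilon=0$, Eq. (5) has the exact CGLE solution $u\propto\mathrm{sech}^{1+i\beta}(\kappa x)$, with $F_1/G_1=(2-\beta^2)/3\beta$ [17]. It satisfies $F(0)\le0$ when $F_1/G_1\ge1/3$.

The rates quoted for Fig. 4 of Ref. [6] give $h=0.0243$, $g=0.0142$ and $p=1.5$. At $A=0$ these satisfy $\Delta>0$ and (8). With the value $A=0.05$ printed there they give $\Delta<0$, so we make no comparison with the length reported in that figure.

Near the instability threshold, condition (8) is unnecessary and the transition can be located.

**Theorem 3.** *Let $(p,g,h,A,\tau)$ range over a compact set on which $p>1$, $g,\tau>0$ and $A\geq0$. There is $\Delta_0>0$ with the following property. For $0<\Delta<\Delta_0$, a connected set of stationary states issues from the uniform condensate at $L=L_c$ and extends to $L=2L_c/\sqrt3$. On this set:*

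*(a) States with $L\le\sqrt5L_c/2$ have one minimum per period, and states with $L=2L_c/\sqrt3$ have exactly two. The number changes only by the central minimum dividing in two.*

*(b) If $A>0$ on the parameter set, all states with $L\ge\sqrt5L_c/2$ are spectrally stable against $L$-periodic perturbations. The only eigenvalue with $\mathrm{Re}\,\lambda\ge0$ is zero, and its eigenvectors are the phase rotation and the translation.*

The proof is in Appendices B and C. In physical units, every self-replication point on this set obeys

$$
1.118<\frac{L_{\rm threshold}}{L_c}<1.155,\qquad
L_c=2\pi\left[\frac{\hbar\,(1+A^2)\,p}{2m^*\gamma_C\,(p-1)\,\Delta}\right]^{1/2}.\tag{10}
$$

The ratio is confined to this interval whatever the lifetimes and interaction constants. Since $\Delta=g(p_c-p)$ with $p_c=(h-A)/g$, the replication length diverges as $(p_c-p)^{-1/2}$. The branches in this limit are shallow, with $|\rho-1|<5\Delta^2/(1+A^2)^2$.

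## IV. Detection of the self-replication point

Theorem 3 suggests an experiment in a ring-shaped wire, where lowering the pump below $p_c$ reduces $L_c$ until the circumference meets condition (10). The states are stationary, so time-integrated imaging suffices if their position is pinned.

Two signatures hold exactly whenever the central minimum splits, at any distance from threshold. First, $\rho''(0)=0$ is equivalent to $F(\rho_{\min})=0$. The emission energy $E$ then satisfies

$$
E=g_C|\psi|^2+g_Rn_R-\tfrac12A\hbar\,(Rn_R-\gamma_C),
$$

with the densities taken at the branch center. Second, $G=-n$ there, and Eq. (7) gives

$$
\frac{|\psi(x)|^2}{|\psi(0)|^2}=1+\frac16\left[\frac{m^*\,(Rn_R(0)-\gamma_C)}{\hbar}\right]^2x^4+O(x^6).\tag{11}
$$

Equation (11) contains none of $g_C$, $g_R$ and $A$. The flat bottom of the branch therefore measures the local net gain directly.

## V. Conclusions

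We proved that the self-replication point found numerically in Ref. [6] exists throughout the region (8) and everywhere sufficiently close to the instability threshold. Near threshold its position is given by Eq. (10), and for $A>0$ it lies on a family of stable states.

Our conditions are sufficient and do not give the exact boundary of the branching region. Away from threshold we have not proved stability, nor excluded that new extrema first appear on the flanks of the dark branch. The chaotic succession of splittings in a long wire also lies outside these theorems.

## Appendix A: Proof of Theorem 1

Throughout, $C$ denotes constants that depend only on the model parameters.

*Bounds.* Lemma 1(i) bounds $\nu$. The inequality $F(\rho_{\max})\ge0$ then bounds $\rho_{\max}$, because $F\to-\infty$ at large density. Hence $|u''|\le C|u|$.

Since $|u|$ increases on $[0,\ell]$, it follows that $|u'|\le C|u|$. For $x\le1$ this comes from integrating from the origin, and for $x>1$ from Taylor's formula on $[x-1,x]$. Thus $j\le C$ and $\rho_{\min}\ge\rho_1e^{-C\ell}$.

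The function $v=\rho-\rho_1$ solves a homogeneous third-order linear equation with bounded coefficients. Each of $v,v',v''$ vanishes somewhere in $[0,\ell]$, so $\ell\ge1/C$.

*Continuation.* Solve Eq. (5) with $u(0)=\sqrt b$ and $u'(0)=0$. Define $\Phi(b,\nu,\ell)=u'(\ell)\in\mathbb R^2$ on the open set where $b,\ell>0$ and the solution exists. This map vanishes on the line $(1,0,\ell)$.

Linearizing with $u=1+\alpha+i\varphi$ gives $\alpha=\alpha_0+\alpha_1\cos k_cx$ and $\varphi''=A\alpha''-2\alpha/p$. The Jacobian determinant on the line is therefore a nonzero multiple of $\ell\sin k_c\ell$. Its zeros are simple, and the kernel at each is $\alpha\propto\cos k_cx$.

We use two standard results for a simple zero $O$ of such a determinant. Near $O$, the nontrivial solutions form one curve, whose deviation from the line is along the kernel to leading order [18]. The component $\mathcal C$ through $O$ of the closure of the nontrivial solutions is either noncompact or meets the line again [19]. We take for $O$ the point $\ell=\pi/k_c$.

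Monotone states, in either orientation, can approach the line only at $O$, because $\cos k_cx$ is not monotone on the longer intervals. Near $O$ all nontrivial states are monotone. By the bounds above, a primary family $\mathcal P$ of bounded period, with $O$ included, is compact. Hence $\mathcal P\ne\mathcal C$.

By the boundary bumping theorem for continua, every neighborhood of $\mathcal P$ then contains a strictly larger connected subset of $\mathcal C$. Since $\mathcal P$ is maximal, this subset includes nonmonotone states. They accumulate at a point of $\mathcal P$ other than $O$, which is a self-replication point.

*Width of the island.* Choose $\eta>0$ such that $F_\rho>0$ on $[0,1+\eta]$. On $(x_1,\ell)$ we have $\rho'>0$ and $\rho'''+(4F+2\rho F_\rho)\rho'<0$.

Where $\rho_1\le\rho\le1+\eta$, the coefficient $4F+2\rho F_\rho$ is at least $1/C$, so Sturm comparison bounds the length of this part. Where $\rho\ge1+\eta$, we have $-j'\ge1/C$ and $0\le j\le C$, which bounds the rest. Hence $\ell-x_1\le C$.

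*Large periods.* Center the states at their maxima and pass to a locally convergent subsequence. The limit is even, has $F(0)\le0$, and has peak density at least $1/G_1$. Its density is nondecreasing for $x<0$ and is at most $\rho_1$ for $x<-C$. Since $j$ is bounded, $G\rho\to0$ as $x\to-\infty$, so $\rho$ tends to $0$ or to $\rho_1$. The first case is the soliton.

In the second case the limit has $v=0$ on a half-line, and hence everywhere. Along the sequence we then have $e=\rho_{\max}-\rho_1\to0$, and

$$
\int_0^{x_1}|G|\rho\,dx=\int_{x_1}^{\ell}G\rho\,dx\le Ce .
$$

For any fixed $\Lambda$, eventually $|G|\rho\ge|v|/C$ on $[x_1-2\Lambda,x_1]$. Monotonicity then gives $|v|\le Ce/\Lambda$ on $[x_1-\Lambda,x_1]$. So a subsequence of $v/e$ converges to a solution of a linear equation that vanishes on a half-line and equals 1 at the maximum. This is impossible. ∎

## Appendix B: Steady Kuramoto-Sivashinsky states

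**Lemma 2.** *Let $U(\xi)\not\equiv0$ be an odd solution of $U''''+U''+UU'=0$ with period $2\pi/\sqrt\mu$, where $\mu\ge3/4$. Put $\theta=\sqrt\mu\,\xi$ and $\theta_0=4\pi/9$. Then $\mu<1$ and $|U'|<4.2$. After a shift by half a period if necessary:*

*(i) $U'>0$ for $0\le\theta\le\theta_0$, and $-U''/\sin\theta>0$ for $\theta_0\le\theta\le\pi$.*

*(ii) $U'''(0)>0$ if $\mu=3/4$, and $U'''(0)<0$ if $\mu\ge4/5$.*

*(iii) If $\mu\le4/5$, the operator $\mathcal LV=-V''''-V''-(UV)'$ on periodic functions of zero mean has only one eigenvalue in the closed right half-plane. It is zero, is algebraically simple, and has eigenfunction $U'$.*

*Proof.* Write $U=\sqrt\mu\sum_{l\ge1}(-1)^{l-1}c_l\sin l\theta$. Then

$$
l(l^2\mu-1)c_l=\frac14\sum_{i=1}^{l-1}c_ic_{l-i}-\frac12\sum_{i\ge1}c_ic_{i+l}.\tag{B1}
$$

Multiplying the differential equation by $U$ and integrating gives $\sum w_lc_l^2=0$, where $w_l=l^2(l^2\mu-1)$. Together with the $l=2$ equation, this forces $\mu<1$ and $c_1\ne0$. We take $c_1>0$, and put $b_l=c_l/c_1$ and $t_l=\sum_{i\ge l}|b_i|$.

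*Coefficient bounds.* We have $\sum_{l\ge2}w_lb_l^2=1-\mu\le1/4$. Also $w_2\ge8$, $w_3\ge51.75$, and $w_l\ge\frac{11}{16}l^4$ for $l\ge4$. The Cauchy-Schwarz inequality gives

$$
|b_2|<0.177,\qquad |b_3|<0.07,\qquad t_2<0.2,\qquad t_4<0.053 .
$$

The $l=2$ equation reads

$$
8(4\mu-1)b_2=c_1\Big(1-2b_3-2\sum_{i\ge2}b_ib_{i+2}\Big).\tag{B2}
$$

Its left side is at most $4\sqrt{(4\mu-1)(1-\mu)}<2.83$, and the bracket exceeds $0.84$. Hence $b_2>0$ and $c_1<3.37$.

Summing the absolute values of (B1) over $l\ge l_0$ gives

$$
\sum_{l\ge l_0}l(l^2\mu-1)|b_l|\le c_1\Big[\tfrac12t_{l_0-1}+\tfrac14t_2^2+\tfrac12(1+t_2)t_{l_0+1}\Big].
$$

For $l_0=3$ this yields $t_3<0.028$. For $l_0=4$, with $T=\sum_{l\ge4}l^3|b_l|$, it yields $\frac{11}{16}T\le3.37(0.024+0.0048\,T)$. So $T<0.121$, $t_4<0.0019$ and $\sum_{l\ge4}l|b_l|<0.0076$.

With $\pm$ denoting an error bound, the first three equations become

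$$
\begin{aligned}
c_2(1+b_3)&=2(1-\mu)\pm0.0002,\\
c_1^2(1-2b_3\pm0.001)&=8(4\mu-1)c_2,\\
6(9\mu-1)b_3&=c_2\pm0.007 .
\end{aligned}\tag{B3}
$$

These give, in turn, $b_3>-0.0003$, $c_2<0.5004$ and $b_3<0.0148$. Equation (B2) then gives $c_1<2.92$. Consequently $\sum|c_l|<3.6$ and $\sum l|c_l|<4.2$, which bounds $U'$.

*(i)* Up to positive factors,

$$
U'\propto\cos\theta-2b_2\cos2\theta\pm0.053,\qquad -U''/\sin\theta\propto1-8b_2\cos\theta\pm0.53 .
$$

Both are positive on the stated intervals.

*(ii)* The expression $U'''+U'+U^2/2$ is constant, and so equals the mean of $U^2/2$. Therefore

$$
J\equiv\frac{U'''(0)}{\mu c_1}=\frac{c_1}{4}\sum_{l\ge1}b_l^2-1+2b_2-3b_3\pm0.008 .
$$

At $\mu=3/4$, Eqs. (B3) give successively $c_2>0.492$, $b_3>0.014$, $c_1>2.84$ and $b_2>0.168$. Hence $J>0.01$.

For $\mu\ge4/5$ we have $\sum_{l\ge2}b_l^2<0.0228$, $b_2<0.151$ and $b_3<0.011$. Equation (B2) gives $c_1<2.717$, so $J<2b_2-3b_3-0.297$. This is negative if $b_2\le0.147$. If $b_2>0.147$, then (B2) gives $c_1>2.58$ and (B3) gives $b_3>0.007$, so it is again negative.

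*(iii)* Shift by half a period and put $W=\sum c_l\sin l\theta$. Then $\mathcal L/\mu=-\mu\partial_\theta^4-\partial_\theta^2+\partial_\theta(W\,\cdot)$. It acts separately on sine series (upper signs below) and cosine series (lower signs).

In each sector, separate the first harmonic from the rest. The diagonal entry is $d=1-\mu\mp c_2/2$. The coupling column and row are

$$
X_l=\tfrac l2(c_{l-1}\mp c_{l+1}),\qquad Z_l=-\tfrac12(c_{l-1}\pm c_{l+1}),\qquad l\ge2,
$$

so $\|X\|<4.2$ and $\|Z\|<3.6$. The remaining block $\mathcal H$ satisfies

$$
\mathrm{Re}\langle y,\mathcal Hy\rangle\le\big(-8+\tfrac12\max|W'|\big)\|y\|^2\le-5.9\|y\|^2 .
$$

The eigenvalues with $\mathrm{Re}\,\zeta\ge0$ are thus the zeros, with multiplicity, of

$$
f(\zeta)=\zeta-d-Z\cdot(\zeta-\mathcal H)^{-1}X .
$$

In this half-plane $|f'-1|\le4.2\cdot3.6/5.9^2<1$, so $f$ is injective. Each sector therefore has at most one such eigenvalue, which is real and simple. In the cosine sector it is the translation eigenvalue $0$.

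In the sine sector it suffices to show $f(0)>0$. Equations (B3) give $d<0.004$, $c_1>2.5$ and $X_2>2.46$. Put $y=-\mathcal H^{-1}X$. The $l=2$ row gives $X_2\le(w_2+2\max|W|)\|y\|\le16\|y\|$, so $\|y\|>0.15$. Also

$$
\|Z+X/2\|\le\tfrac14c_2+\tfrac12\sum_{l\ge3}l|c_l|<0.21,\qquad X\cdot y\ge5.9\|y\|^2 .
$$

Hence $Z\cdot y\le0.21\|y\|-2.95\|y\|^2<-0.03$, and $f(0)>0$. ∎

## Appendix C: Proof of Theorem 3

It suffices to argue along sequences of parameters that converge with $\delta=k_c\to0$.

*Reduction.* For a stationary state with $L\le2L_c/\sqrt3$, define

$$
\xi=\delta x,\qquad Y=\frac{4(1-\rho)}{p^2\delta^4},\qquad U=\frac{4j}{p\,\delta^3},\qquad B=\max|Y| .
$$

Suppose $B\le5$. Since $G$ vanishes somewhere, $G=O(\delta^4B)$ and $j=O(\delta^3B)$. The function $F$ varies by $O(\delta^6B)$ over the state. It is at most $q^2$ at the density minimum and at least $q^2$ at the maximum, so $F=O(\delta^6B)$. Hence $G=(\rho-1)/p+O(\delta^6B)$, and Eqs. (6) become

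$$
U_\xi=Y+O(\delta^2B),\qquad Y_{\xi\xi\xi}+[1+O(\delta^2)]Y_\xi+UY=O(\delta^2B),\tag{C1}
$$

with $U=Y_\xi=0$ at both ends.

The mean of $Y$ is $O(\delta^2B)$, and $Y_\xi$ and $Y_{\xi\xi}$ have zeros. So $\delta\ell$ is bounded below, and along a subsequence one of two things happens:

- $B\to0$. Then $Y/B\to\pm\cos\xi$ in $C^2$ and $L/L_c\to1$, so the state has one nondegenerate minimum.
- $Y\to U'$ in $C^2$, where $U$ is as in Lemma 2 with $\mu=\lim(L_c/L)^2$.

In particular, $B=5$ is impossible for small $\delta$. Consider the component through $O$ of $\mathcal C\cap\{L\le2L_c/\sqrt3\}$. It has $B<5$, is compact, and meets the uniform line only at $O$. By the global alternative quoted in Appendix A, it reaches $L=2L_c/\sqrt3$. This is the connected set of the theorem.

*Part (a).* Only the second case above needs attention. By Lemma 2(i), for small $\delta$ we have $\rho'>0$ on $\theta_0\le\theta<\pi$, with a nondegenerate maximum at $\theta=\pi$. On $0<\theta\le\theta_0$ we have $G<0$, and hence $j>0$.

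Let $\sigma''+(4F+2\rho F_\rho)\sigma=0$, with $\sigma(0)=0$ and $\sigma'(0)=1$. On $0<\theta\le\theta_0$ the function $\delta\sigma$ is close to $\sin\xi$ in $C^1$, and so is positive. Equation (6) gives

$$
(\rho''\sigma-\rho'\sigma')'=-4Gj\sigma>0 .
$$

Thus $\rho'/\sigma$ increases strictly from its initial value $\rho''(0)$. The state has one minimum per period if $\rho''(0)\ge0$, and exactly two if $\rho''(0)<0$. Lemma 2(ii) fixes this sign for $L\le\sqrt5L_c/2$ and for $L=2L_c/\sqrt3$. Connectedness then supplies a self-replication point between them.

*Part (b).* Perturb the state by a factor $1+\alpha+i\varphi$, and eliminate the reservoir at an eigenvalue with $\mathrm{Re}\,\lambda\ge0$. With $V=\varphi'$ and $\chi$ as in Eq. (3),

$$
(\lambda-A\partial_x^2+\chi)\alpha+\varphi''=f_1,\qquad
(\lambda-A\partial_x^2)\varphi-\alpha''+(2g-h\chi)\alpha=f_2,\tag{C2}
$$

where

$$
\begin{aligned}
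f_1&=2(As-q)\alpha'-2(Aq+s)V+O(\delta^4)\alpha,\\
f_2&=2(Aq+s)\alpha'+2(As-q)V+O(\delta^4)\alpha .
\end{aligned}
$$

Here $q=\frac p4\delta^3[U+o(1)]$ and $s=O(\delta^5)$. Using root-mean-square norms, put $S=\|V\|+\|\alpha\|+\|\alpha'\|$. Then $\|f_{1,2}\|\le C\delta^3S$. In Fourier components,

$$
D\hat\varphi=(\lambda+Ak^2+\chi)\hat f_2-(k^2+2g-h\chi)\hat f_1,\qquad
D\hat\alpha=(\lambda+Ak^2)\hat f_1+k^2\hat f_2 .\tag{C3}
$$

Near the origin,

$$
D=\frac{2\lambda}{p}+(1+A^2)k^2(k^2-\delta^2)+O\big(|\lambda|^2+|\lambda|k^2\big).
$$

At large $|\lambda|+k^2$ we have $|D|\ge(|\lambda|+k^2)^2/C$, because $A>0$. In between, $D\ne0$ at $\delta=0$ by the Routh-Hurwitz test of Sec. II. Thus, for large fixed $N$ and $|\lambda|+k^4\ge N\delta^4$, we have $|D|\ge(|\lambda|+k^4)/C$ on bounded sets.

By (C3), the modes with $|\lambda|+k^4\ge N\delta^4$ contribute at most $C(N^{-3/4}+\delta)S$ to $S$, with $C$ independent of $N$. If $|\lambda|\ge N\delta^4$ these are all the modes, so $S=0$, and (C2) is then incompatible with $\lambda\ne0$. Hence $\lambda=\frac p2(1+A^2)\delta^4\zeta$ with $\zeta$ bounded.

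The translation mode $(\alpha,\varphi)=\delta^{-4}(s,q)$ has eigenvalue zero, and its $V$ component tends to $pU'/4$. Subtract $c$ times this mode so that the remaining $V$ is orthogonal to that component. The remainder satisfies (C2) with an additional source of size $O(|c\lambda|/\delta)$.

If $S$ of the remainder and $c\lambda$ both vanish, the eigenvector is a symmetry mode and $\lambda=0$. Otherwise normalize so that $S+|c\lambda|/\delta^4=1$. The sources are then $O(\delta^3)$. The estimate for high modes makes $V$ precompact. Together with the first of Eqs. (C2) for the finitely many low modes, it also gives $\|\alpha\|+\|\alpha'\|\to0$.

At threshold $2g-2h/p=-2A/p$. Passing to the limit in each harmonic of (C3), we obtain

$$
(\zeta-\mathcal L)V=\gamma U',\qquad V\perp U',\qquad (V,\gamma)\ne(0,0),\qquad \mathrm{Re}\,\zeta\ge0,
$$

where $\gamma$ is a nonzero constant times $\lim c\lambda/\delta^4$. If $\zeta\ne0$, then $V-\gamma U'/\zeta$ is an eigenfunction of $\mathcal L$ with eigenvalue $\zeta$. If $\zeta=0$, the zero eigenvalue is not algebraically simple. Both cases contradict Lemma 2(iii). ∎
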